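# A criterion for o-minimality that goes beyond quasianalytic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an expansion of the real field by continuous functions is o-minimal if and only if its generators satisfy an inequality of Łojasiewicz type. The inequality also detects polynomial boundedness. We deduce that the semianalytic sets of a generalized quasianalytic class generate an o-minimal structure, with no global hypothesis on the class, and we obtain Guénet's theorem under a necessary and sufficient hypothesis. We also show that a generic smooth function can be added to any o-minimal expansion of the real field in a countable language. Finally, we construct a polynomially bounded o-minimal structure that is not a reduct of any structure covered by the theorems of Rolin–Servi or Guénet.

## 1. Introduction

"Definable" means definable with parameters, and $\Gamma(f)$ is the graph of $f$. We use the basic theory of o-minimal structures [vdD] freely.

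### 1.1. Known results

Rolin and Servi [RS] consider a system $\mathcal A$ of algebras of continuous functions on boxes $\prod[0,r_i)\times\prod(-r_j,r_j)$. The germs at $0$ embed into rings of generalized power series. They are stable under operations that include monomial division, implicit functions and blow-ups. We call these conditions, in the form given in [G, §1.2], the **local axioms**. Let $\mathbb R_{\mathcal A}$ be the expansion of the real field by the functions of $\mathcal A$.

A *basic set* has the form $\{x\in\prod[0,r_i): g_0(x)=0,\ g_1(x)>0,\dots,g_k(x)>0\}$ with all $g_i\in\mathcal A$. A *$\Lambda$-set* is a bounded subset of $\mathbb R^n$ that, near every point of $\mathbb R^n$ and in every closed orthant at that point, is a finite union of basic sets after translation and reflection. A *sub-$\Lambda$-set* is a coordinate projection of a $\Lambda$-set. It is *simple* if the projection can be chosen with finite fibres.

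Rolin and Servi proved o-minimality and model completeness under a global hypothesis, $\mathcal A$-analyticity. Guénet weakened that hypothesis.

**Theorem** ([G, Theorem 2.29]). *Assume the local axioms, and assume that $\Gamma(f)$ is a simple sub-$\Lambda$-set for every $f\in\mathcal A$. Then $\mathbb R_{\mathcal A}$ is o-minimal and model complete, and its bounded definable sets are exactly the sub-$\Lambda$-sets.*

To my knowledge this is the most general theorem of its kind. It covers the Le Gal–Rolin structure without smooth cell decomposition [LR] and, as noted in [G], all polynomially bounded o-minimal expansions of the real field then known.

Two other lines of work are relevant. Wilkie [W2] and Karpinski–Macintyre [KM] derive o-minimality from uniform bounds on numbers of connected components, together with presentations by $C^\infty$ functions, respectively by $C^N$ functions for every $N$. Grigoriev [Gr] and Le Gal [LG] proved that the real field expanded by a generic restricted smooth function is o-minimal.

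### 1.2. New results

Let $\mathcal F$ be any family of **continuous** functions, each defined on a possibly unbounded open box. Let $\mathbb R_{\mathcal F}$ be the expansion of the real field by their graphs. A **block** is a product
$$G=\mathbb R^e\times\Gamma(f_1)\times\dots\times\Gamma(f_s),\qquad f_i\in\mathcal F,$$
with repetitions allowed. Its dimension is $e$ plus the total number of variables of the $f_i$.

A **gauge** is a nonempty set $\Phi$ of continuous functions $(0,\infty)\to(0,\infty)$, any two of which have a common minorant in $\Phi$ near $0$. A structure is **$\Phi$-bounded** if every definable function $(0,1)\to(0,\infty)$ is bounded below near $0$ by a member of $\Phi$.

A point $t\in\mathbb R^q$ is a **$(\varphi,\varepsilon)$-chain** if
$$0<|t_i|<\varepsilon\quad(1\le i\le q),\qquad |t_{i+1}|<\varphi(|t_i|)\quad(1\le i<q).$$
A subset of $\mathbb R^q$ is **thin** if it contains no $(\varphi,\varepsilon)$-chain for some $\varphi\in\Phi$ and $\varepsilon>0$. A finite union of thin sets is thin.

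**Theorem A.** *For every $\mathcal F$ and every gauge $\Phi$, the following are equivalent.*

1. *$\mathbb R_{\mathcal F}$ is o-minimal and $\Phi$-bounded.*
2. *For every block $G$ of dimension $d$ and every real polynomial map $p$ with values in $\mathbb R^{d+1}$, the set $p(G)$ is thin.*

When $\Phi$ consists of all positive continuous functions, this characterizes o-minimality. For $\Phi=\{t^N:N\ge1\}$ it says that $\mathbb R_{\mathcal F}$ is o-minimal and polynomially bounded if and only if, for any $d+1$ polynomials on a $d$-dimensional block, the system
$$0<|p_1|<1/N,\qquad 0<|p_{i+1}|<|p_i|^N\quad(1\le i\le d)$$
has no solution on the block for large $N$.

The implication (1)⇒(2) is a variant of the known bounds on the rank of convex valuations; compare [W1, DL]. The new implication is (2)⇒(1). It assumes no differentiability, asymptotic expansions, closure properties or bounds on connected components.

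**Theorem B.** *Let $\mathcal A$ satisfy only the local axioms.*

1. *The expansion $\mathbb R_\Lambda$ of the real field by all $\Lambda$-sets is o-minimal and polynomially bounded. Hence so is $\mathbb R_{\mathcal A}$ whenever the functions of $\mathcal A$ are definable in $\mathbb R_\Lambda$, by formulas of any complexity.*
2. *The bounded definable sets of $\mathbb R_{\mathcal A}$ are exactly the sub-$\Lambda$-sets if and only if $\Gamma(f)$ is a sub-$\Lambda$-set for every $f\in\mathcal A$. In that case $\mathbb R_{\mathcal A}$ is o-minimal, polynomially bounded and model complete.*

Part (2) contains Guénet's theorem and removes the finite-fibre hypothesis. Some hypothesis is needed for $\mathbb R_{\mathcal A}$ itself, since the local axioms allow functions that oscillate away from the origin.

For the next theorem, let $\mathcal R$ be an o-minimal expansion of the real field in a countable language, and let $I=[0,1]^m$. Let $J\subseteq\mathbb N$, possibly empty. For $n\in J$, let $h_n\in C^n(I)$ be $\mathcal R$-definable with $\|h_n\|_{C^n}\le1$. For $v=(g,c)$ in the Fréchet space $V=C^\infty(I)\times\ell^1(J)$, put
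$$f_v=g+\sum_{n\in J}c_nh_n .$$

**Theorem C.** *For all $v$ in a residual subset of $V$, the structure $(\mathcal R,f_v)$ is o-minimal, and each of its definable functions $\mathbb R\to\mathbb R$ is eventually bounded by an $\mathcal R$-definable function.*

The case $J=\varnothing$ extends the o-minimality theorem of Grigoriev and Le Gal from the real field to every such $\mathcal R$.

**Theorem D.** *There are $g\in C^\infty([0,1]^2)$ and nonzero reals $a_n$ such that*
$$f(x,y)=g(x,y)+\sum_{n\ge1}a_n\,|y-x^n|^{2n+1}$$
*generates a polynomially bounded o-minimal structure, while $\Gamma(f)$ is not a sub-$\Lambda$-set for any $\mathcal A$ satisfying the local axioms. In particular, $f$ is not definable in any structure covered by [RS] or [G].*

Thus Theorem A reaches strictly more polynomially bounded structures than those theorems, even allowing reducts and changes of language.

## 2. Necessity in Theorem A

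We prove a version with parameters, which will be used again in Section 5.

**Lemma 2.1.** *Let $\mathcal R$ be o-minimal and $\Phi$-bounded. Let $E\subseteq\mathbb R^l\times\mathbb R^q$, $q\ge1$, be definable with empty interior. Every nonempty open $O\subseteq\mathbb R^l$ contains a closed ball $B$ of positive radius such that $\bigcup_{b\in B}E_b$ is thin.*

*Proof.* Replace $E$ by its image under $t_i\mapsto|t_i|$, so that only positive chains matter. Take a cell decomposition compatible with $E$ and the hyperplanes $t_i=0$. It gives an open cell $C_0\subseteq\mathbb R^l$ meeting $O$, and continuous definable functions $\xi_i>0$ on $C_{i-1}$, where
$$C_i=\{(z,t_i):z\in C_{i-1},\ 0<t_i<\xi_i(z)\},$$
such that $C_q\cap E=\varnothing$.

Choose a closed ball $B\subseteq C_0\cap O$. For $r>0$ define compact sets $K_i(r)\subseteq C_i$ by
$$K_0(r)=B,\qquad K_i(r)=\{(z,t_i):z\in K_{i-1}(r),\ r\le t_i\le\xi_i(z)/2\}.$$
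Let $\psi(r)$ be the minimum of $r$ and of all the numbers $\xi_{i+1}(z)/2$ with $i<q$ and $z\in K_i(r)$. Then $\psi$ is positive and definable. Choose $\varphi\in\Phi$ and $0<\varepsilon<\min_B\xi_1/2$ with $\varphi\le\psi$ on $(0,\varepsilon)$.

A positive $(\varphi,\varepsilon)$-chain $t$ is decreasing. By induction on $i$, it satisfies $(b,t_1,\dots,t_i)\in K_i(t_i)$ for all $b\in B$. Hence $(b,t)\in C_q$, so $t\notin E_b$. ∎

If $\mathbb R_{\mathcal F}$ is o-minimal, then $\dim p(G)\le\dim G$. So the case $l=0$ gives (1)⇒(2).

## 3. Sufficiency in Theorem A

Assume (2). We first construct a substitute for dimension, defined on all subsets of Euclidean spaces. We then show that the continuous functions that do not raise it are closed under minimization. Their zero sets will generate an o-minimal structure.

### 3.1. Weights

For $X\subseteq\mathbb R^{n}\times\mathbb R$ put
$$LX=\{x\in\mathbb R^n:(x,0)\in\overline{X\cap\{t\ne0\}}\}.$$
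Such limit sets are central in [C] and [W2]. The operator $L$ is monotone and commutes with finite unions.

The **weight** $w(X)\in\mathbb Z\cup\{-\infty\}$ of an arbitrary set $X\subseteq\mathbb R^n$ is the infimum of the integers $d$ such that $X$ is covered by finitely many sets $L^kp(G)$. Here $G$ is a block, $p$ is a polynomial map to $\mathbb R^{n+k}$, and $\dim G-k\le d$.

**Lemma 3.1.**

- (a) *$w$ is monotone, $w(X\cup Y)=\max(w(X),w(Y))$, and $w(\mathbb R^n)\le n$.*
- (b) *$w(p(X))\le w(X)$ for every polynomial map $p$.*
- (c) *$w(X\times Y)\le w(X)+w(Y)$.*
- (d) *$w(LX)\le w(X)-1$ and $w(\overline X)=w(X)$.*
- (e) *If $X\subseteq\mathbb R^q$ and $w(X)<q$, then $X$ is thin. Nonempty sets have weight at least $0$.*

*Proof.* Part (a) and the first half of (d) are immediate. Part (b) follows by iterating $p(LX)\subseteq L((p\times\mathrm{id})X)$.

For (c), we have $X\times LY\subseteq L(X\times Y)$, and the symmetric inclusion holds after permuting coordinates. So $L^kE\times L^lE'\subseteq L^{k+l}\sigma(E\times E')$ for a permutation $\sigma$. A product of blocks is a block up to permutation, and (c) follows. The second half of (d) follows from $\overline X=L(X\times\mathbb R)$.

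For (e), regard the point of $\mathbb R^0$ as a chain. If $LY$ contains a $(\varphi,\varepsilon)$-chain $t$, then so does $Y$: any point $(t',\tau)\in Y$ with $\tau\neq0$ close enough to $(t,0)$ is one. Suppose $p(G)\subseteq\mathbb R^{q+k}$ and $\dim G<q+k$. After adding dummy factors $\mathbb R$ to $G$, hypothesis (2) shows that $p(G)$ is thin. Hence $L^kp(G)$ is thin. This proves the first assertion. The second follows by projecting to $\mathbb R^0$. ∎

### 3.2. Tame functions

Call a function $f:A\to\mathbb R$, $A\subseteq\mathbb R^n$, **tame** if
$$w\{(u,x,f(x)):(u,x)\in X\}\le w(X)$$
for every $k$ and every $X\subseteq\mathbb R^k\times A$. Neither continuity nor definability is required.

**Lemma 3.2.**

- (a) *Polynomials are tame. Restrictions and compositions of tame functions are tame. A function is tame if it is tame on each of finitely many sets covering its domain.*
- (b) *A continuous function $f$ on an open set $U\subseteq\mathbb R^n$ with $w(\Gamma(f))\le n$ is tame.*
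- (c) *If $F$ is tame on $A\times(0,\infty)$ and $f(x)=\lim_{t\to0^+}F(x,t)$ exists in $\mathbb R$ for all $x\in A$, then $f$ is tame.*
- (d) *The members of $\mathcal F$ are tame, and so are $|x|$, $\max$, $\min$ and $1/x$.*

*Proof.* (a) For $g(f_1,\dots,f_l)$, append the coordinates $f_i(x)$ one at a time, then append the value of $g$, and then project. The rest is Lemma 3.1(a),(b).

(b) Let $X\subseteq\mathbb R^k\times U$. The set
$$Y=\{(u,x,f(x'),x'-x):(u,x)\in X,\ x'\in U\}$$
is a polynomial image of $X\times\Gamma(f)$, so $w(Y)\le w(X)+n$. Since $U$ is open and $f$ is continuous, induction on $j$ shows that $L^jY$ contains $(u,x,f(x+(z,0)),z)$ whenever $(u,x)\in X$, $z\in\mathbb R^{n-j}$ and $x+(z,0)\in U$. Take $j=n$.

(c) The set $Y=\{(u,x,F(x,t),t):(u,x)\in X,\ t>0\}$ has weight at most $w(X)+1$, and $LY$ contains every $(u,x,f(x))$ with $(u,x)\in X$.

(d) For $\mathcal F$ use (b). The next three functions are piecewise polynomial. The graph of $1/x$ lies in $L\{(x,y,xy-1):x,y\in\mathbb R\}$, so (b) applies to it. ∎

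Let $\mathcal C_n$ be the set of continuous tame functions $\mathbb R^n\to\mathbb R$. The next lemma is the main step. Two nearby points at the same level play the role of a vanishing derivative.

**Lemma 3.3.** *If $h\in\mathcal C_{n+1}$, then $M(x)=\min_{|y|\le1}h(x,y)$ belongs to $\mathcal C_n$.*

*Proof.* Let $S$ be the set of $x$ for which the minimizer is unique. We first show that
$$w(\Gamma(M|_S))\le n.\tag{3.1}$$
The points with minimizer $\pm1$ contribute subsets of the graphs of $h(\cdot,\pm1)$, which have weight at most $n$. For the other points consider
$$Y=\{(x,\ h(x,y),\ y'-y,\ h(x,y')-h(x,y)):x\in\mathbb R^n,\ y,y'\in\mathbb R\}.$$
Since $h$ is tame, $w(Y)\le n+2$.

Let $x\in S$ have minimizer $y_0\in(-1,1)$. For small $\delta>0$ choose $\mu$ with
$$M(x)<\mu<\min\{h(x,y_0-\delta),\ h(x,y_0+\delta),\ M(x)+\delta\}.$$
There is $y\in(y_0-\delta,y_0)$ with $h(x,y)=\mu$. For small $\tau>0$ there is $y'_\tau\in(y_0,y_0+\delta)$ with $h(x,y'_\tau)=\mu+\tau$. Let $y'$ be a limit point of $y'_\tau$ as $\tau\to0$. Then $(x,\mu,y'-y)\in LY$ and $0<y'-y\le2\delta$. Letting $\delta\to0$ gives $(x,M(x))\in L^2Y$. This proves (3.1).

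Now put $\tilde h(x,\lambda,y)=h(x,y)+\lambda y$, with minimum $\tilde M(x,\lambda)$ and uniqueness set $\tilde S$. Fix $x$. If $y,y'$ are minimizers for $\lambda<\lambda'$ respectively, adding the two minimality inequalities gives $y\ge y'$. So the open intervals between the least and the greatest minimizer are pairwise disjoint as $\lambda$ varies. Only countably many of them are nonempty, so $\tilde S$ is dense.

The function $\tilde M$ is continuous. By (3.1) for $\tilde h$ and Lemma 3.1(d), we get $w(\Gamma(\tilde M))\le n+1$. So $\tilde M$ is tame by Lemma 3.2(b), and hence so is $M=\tilde M(\cdot,0)$. ∎

By iteration, the same holds for minima and maxima over $[-1,1]^k$.

### 3.3. The structure

Let $\mathcal B_n$ be the Boolean algebra generated by the zero sets of members of $\mathcal C_n$. Its elements are the finite unions of sets $\{g=0,\ h\ne0\}$ with $g,h\in\mathcal C_n$. The family $\mathcal B=(\mathcal B_n)$ contains all semialgebraic sets. It is closed under products and coordinate permutations.

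Let $v$ be continuous and tame on an open box $U$. Write $U=\{\chi\ne0\}$ with $\chi\in\mathcal C_n$. The function $\min(|\chi|,|v|)$, extended by $0$, lies in $\mathcal C_n$. Hence
$$\{x\in U:v(x)=0\}\in\mathcal B_n.\tag{3.2}$$
In particular, $\Gamma(f)\in\mathcal B$ for $f\in\mathcal F$.

**Lemma 3.4.** *If $B\in\mathcal B_n$, then $\overline B$ is the zero set of a member of $\mathcal C_n$.*

*Proof.* We may assume $B=\{g=0,\ h\neq0\}$. Use the maximum norm. For $t,t'>0$ put
$$D(x,t,t')=\min_{\|y\|\le1}\ \min\Big\{1,\ \|y\|+\frac{|g(x+y)|+\max(0,\,t-|h(x+y)|)}{t'}\Big\}.$$
This is a member of $\mathcal C_{n+2}$ evaluated at $(x,t,1/t')$, so it is tame. By compactness, its limit as $t'\to0^+$ is $\min(1,\operatorname{dist}(x,B_t))$, where $B_t=\{g=0,\ |h|\ge t\}$. As $t\to0^+$, this tends to $\min(1,\operatorname{dist}(x,B))$. The last function is continuous, is tame by Lemma 3.2(c), and has zero set $\overline B$. ∎

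**Lemma 3.5.** *Let $\pi:\mathbb R^{n+1}\to\mathbb R^n$ forget the last coordinate. If $B\in\mathcal B_{n+1}$, then $A=\pi B\in\mathcal B_n$.*

*Proof.* We use induction on $w(A)$. If $w(A)<0$, then $A$ is empty.

Pull $B$ back by $(x,y)\mapsto(x,y/(1-y^2))$, $|y|<1$. The result has the same projection and lies in $\mathcal B$ by (3.2). Treating the pieces of a finite union separately, we may assume
$$B=\{g=0,\ h>0\}\subseteq\mathbb R^n\times[-1,1],\qquad g,h\in\mathcal C_{n+1},\quad g,h\ge0 .$$
By Lemma 3.4 we may also assume $\{g=0\}=\overline B$. Then $\overline A=\pi\overline B$ is the zero set of $\min_{|y|\le1}g(x,y)$, so $\overline A\in\mathcal B_n$.

The function
$$\theta(x)=\lim_{t\to0^+}\ \max_{|y|\le1}\ \max\big(0,\ h(x,y)-g(x,y)/t\big)=\max\big(\{0\}\cup\{h(x,y):(x,y)\in\overline B\}\big)$$
is tame, and $A=\{\theta>0\}$. The set
$$U=\{(x,t):t>\theta(x)\}=\Big\{(x,t):t>0,\ \min_{|y|\le1}\big(g(x,y)+\max(0,t-h(x,y))\big)\ne0\Big\}$$
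is open and lies in $\mathcal B$. By Lemma 3.4, the set
$$F=\{x:(x,0)\in\overline{U\cap(\overline A\times\mathbb R)}\}$$
also lies in $\mathcal B$. It contains $\overline A\setminus A$.

Since $U$ is open, $U\cap(A\times\mathbb R)$ is dense in $U\cap(\overline A\times\mathbb R)$. So each $x\in F$ is a limit of points $x_j\in A$ with $0<\theta(x_j)\to0$. Thus $F\subseteq L\Gamma(\theta|_A)$, and $w(F)\le w(A)-1$.

By induction, $A\cap F=\pi(B\cap(F\times\mathbb R))$ lies in $\mathcal B_n$. Hence so does $A=(\overline A\setminus F)\cup(A\cap F)$. ∎

**End of the proof of Theorem A.** By Lemma 3.5, every definable set of $\mathbb R_{\mathcal F}$ lies in $\mathcal B$. A closed set $Z\in\mathcal B_n$ is the zero set of some $g\in\mathcal C_n$, and its boundary is $L\Gamma(g)$. Therefore
$$w(\operatorname{bd}Z)\le n-1.\tag{3.3}$$

A set $X\subseteq\mathbb R$ of weight at most $0$ is finite. Indeed, its translates and its image under $1/x$ have weight at most $0$, so they are thin. Hence $X$ has no accumulation point in $\mathbb R\cup\{\infty\}$. By (3.3), every member of $\mathcal B_1$ has finite boundary. So $\mathbb R_{\mathcal F}$ is o-minimal.

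Let $\psi:(0,1)\to(0,\infty)$ be definable. To bound it below we may assume $\psi(t)\le t$. By o-minimality $\overline{\Gamma(\psi)}$ has empty interior, so it has weight at most $1$ by (3.3). It is therefore thin. This gives $\varphi\in\Phi$ with $\psi\ge\varphi$ near $0$. ∎

The proof also gives a tool for model completeness. The last step of the argument is as in [W2].

**Proposition 3.6.** *Suppose $\mathbb R_{\mathcal F}$ is o-minimal. Let $\mathcal E$ be a family of definable sets that contains the semialgebraic sets and the graphs of the members of $\mathcal F$. Suppose $\mathcal E$ is closed under finite unions, finite intersections, products, coordinate permutations, projections and topological closure. Then $\mathcal E$ contains every definable set.*

*Proof.* Condition (2) holds for the gauge of all positive continuous functions, so (3.3) is available. The sets $L^kp(G)$ lie in $\mathcal E$. They have dimension at most $\dim G-k$, by the o-minimal frontier inequality. So (3.3) shows that every definable set with empty interior is contained in a member of $\mathcal E$ with empty interior.

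Definable subsets of $\mathbb R$ are semialgebraic. Assume the result in $\mathbb R^n$. By cell decomposition, to prove it in $\mathbb R^{n+1}$ it suffices to treat the graph of a definable function $\xi:C\to\mathbb R$ with $C\subseteq\mathbb R^n$.

Choose $Y\in\mathcal E$ with empty interior containing $\Gamma(\xi)$. After partitioning, $C$ is a cell and one of two cases holds.

- A coordinate projection $\pi:\mathbb R^n\to\mathbb R^{n-1}$ is injective on $C$. Then $Z=(\pi\times\mathrm{id})\Gamma(\xi)\in\mathcal E$ by induction, and $\Gamma(\xi)=\{(x,y):x\in C,\ (\pi x,y)\in Z\}$.
- For some fixed $i\le k$, every fibre $Y_x$ with $x\in C$ has exactly $k$ points, and $\xi(x)$ is the $i$-th. Then $\Gamma(\xi)$ is defined by "$x\in C$ and there are $y_1<\dots<y_k$ in $Y_x$ with $y=y_i$".

In both cases $\Gamma(\xi)\in\mathcal E$. ∎

## 4. Quasianalytic algebras: proof of Theorem B

Let $\mathcal A$ satisfy the local axioms. Let $\mathcal A_e$ be its algebra of germs at $0$ on $[0,\infty)^e$. Besides monomialization, we use the following facts from [G, §1.2] and [RS, 1.8, 1.17].

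- The algebras contain the polynomials. They are stable under adding dummy variables, permuting variables, and setting a variable equal to $0$.
- Each function of $\mathcal A$ extends continuously to a larger box, and so is bounded.
- If $u\in\mathcal A_e$, then $s_j\partial_ju\in\mathcal A_e$. For each $k$, the germ $u$ is $C^k$ on some cube $(0,r)^e$.

The germ $s_j\partial_ju$ vanishes at $0$, since otherwise $u$ would be unbounded. Hence, if $\alpha\in\mathbb R^e$ and $u$ is a quotient of germs that do not vanish at $0$, then
$$s_j\,\partial_j\log|s^\alpha u|\longrightarrow\alpha_j\qquad(s\to0).\tag{4.1}$$
A germ is *normal* if it equals $s^\alpha u$ with $\alpha\in[0,\infty)^e$, $u\in\mathcal A_e$ and $u(0)\ne0$.

Fix a $(2^{\aleph_0})^+$-saturated elementary extension ${}^*\mathbb R$ of $\mathbb R$ with all its relations. Germs at $0$ can be evaluated at infinitesimal points. Infinitesimals were used in quasianalytic geometry by Nowak [N]. A tuple is *positive* if all its coordinates are positive; the empty tuple is allowed.

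**Lemma 4.1.** *Let $x\in{}^*[0,\infty)^m$ be infinitesimal and let $g_1,\dots,g_k\in\mathcal A_m$. There are a map germ $\rho:([0,\infty)^e,0)\to([0,\infty)^m,0)$ and a positive infinitesimal $s$ such that $\rho(s)=x$, composition with $\rho$ maps $\mathcal A_m$ into $\mathcal A_e$, and each $g_i\circ\rho$ is zero or normal.*

*Proof.* We use the monomialization theorem [RS, Theorem 2.11], restated as [G, Theorem 1.6], which needs only the local axioms. It gives a tree of transformations preserving the algebras, with all branches finite, such that the nonzero $g_i$ become normal along each branch. The transformations at a node form one of the following families:

- a single translation, linear change or ramification;
- a pair $y\mapsto\pm y^d$, or a pair of reflections;
- all the charts of a blow-up of two coordinates $z,z'$.

In each case an infinitesimal point lifts to an infinitesimal point under some member of the family. For a blow-up, use the chart indexed by the standard part of $z/z'$ in $[-\infty,\infty]$, or any chart if $z=z'=0$.

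Follow these lifts to a leaf. Reflect the remaining signed variables so that all coordinates of the lifted point are nonnegative. Then set equal to zero the variables that vanish at that point. ∎

A **chart** of $X\subseteq\mathbb R^n$ is a tuple $\eta\in(\mathcal A_e)^n$ with $\eta((0,r)^e)\subseteq X$ for small $r$. We fix representatives in $\mathcal A$. A chart **reaches** $a\in{}^*\mathbb R^n$ if $a=\eta(\sigma)$ for some positive infinitesimal $\sigma$. A bounded set $X$ is **parametrized** if every point of ${}^*X$ is reached by a chart of $X$.

A zero or normal germ has constant sign on a small open cube. So if we apply Lemma 4.1 at $\sigma$ to a list of germs that includes the coordinates, then $\eta\circ\rho$ is again a chart of $X$ reaching $a$. We call this *refining* the chart.

**Lemma 4.2.**

- (a) *Sub-$\Lambda$-sets are parametrized.*
- (b) *The intersection of two parametrized sets is parametrized.*
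- (c) *If $X$ is parametrized, then $\overline X$ is parametrized and is a finite union of sets $\eta([0,r]^e)$, with $\eta$ a chart of $X$.*

*Proof.* (a) The property passes to projections, so let $X$ be a $\Lambda$-set and $a\in{}^*X$. After translating by the standard part of $a$ and reflecting, $a$ is an infinitesimal point of a basic set contained in $X$. Apply Lemma 4.1 to the functions defining that set. Their signs at $a$ persist on the image under $\rho$ of a small cube. So $\rho$ is a chart.

(b) Let $a=\eta(\sigma)=\eta'(\sigma')$ for charts of the two sets. Apply Lemma 4.1 at $(\sigma,\sigma')$ to the coordinates and to the components of $\eta-\eta'$, written in separate variables. These components vanish at the point, so they become identically zero. We obtain a common chart reaching $a$.

(c) Choose an arbitrary sufficiently small radius $r_\eta>0$ for each chart $\eta$ of $X$. The nonstandard extensions of the sets $\eta((0,r_\eta)^e)$ cover ${}^*X$. By saturation, finitely many of these sets cover $X$. So $\overline X$ is the union of the corresponding sets $\eta([0,r_\eta]^e)$.

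Let $a\in{}^*\overline X$. Since the radii were arbitrary, some chart satisfies $a\in\eta({}^*[0,r]^e)$ for all small real $r>0$. By saturation, $a=\eta(\sigma)$ with $\sigma\ge0$ infinitesimal. Setting equal to zero the variables that vanish at $\sigma$ gives a chart of $\overline X$ reaching $a$. ∎

**Lemma 4.3.** *The compact parametrized sets generate a polynomially bounded o-minimal structure.*

*Proof.* Let $\mathcal F$ consist of the squared Euclidean distance functions $\delta_K:\mathbb R^n\to\mathbb R$, where $K\subseteq\mathbb R^n$ is nonempty, compact and parametrized. We verify condition (2) of Theorem A for $\Phi=\{t^N\}$.

Suppose it fails for a block $G$ of dimension $d$ and a map $p$. By saturation there is $a\in{}^*G$ such that $t=p(a)$ has nonzero infinitesimal coordinates and $|t_{i+1}|<|t_i|^N$ for all $i\le d$ and $N\in\mathbb N$.

*Claim.* We can write $a=\eta(\sigma)$, where $\sigma$ is a positive infinitesimal, the components of $\eta$ are germs of $\mathcal A$ divided by monomials, and $\operatorname{rank}D\eta(\sigma)\le d$.

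We treat the factors of $G$ in separate variables. Every element of ${}^*\mathbb R$ has the form $c$, $c\pm\sigma$ or $\pm1/\sigma$, with $c$ real and $\sigma$ a positive infinitesimal. This handles the factors $\mathbb R$.

For a point $(x,\delta_K(x))$ with $x\in{}^*\mathbb R^n$, write $x=\xi(\sigma')$ coordinatewise in this way. Let $y\in{}^*K$ be a point nearest to $x$, and write $y=\zeta(\sigma'')$ for a chart $\zeta$ of $K$. The map $(\xi,|\xi-\zeta|^2)$ is $C^1$ on a small open cube and sends it into the epigraph of $\delta_K$. Its value at $(\sigma',\sigma'')$ lies on the graph. Submersions are open, so by transfer its rank at that point is at most $n$. This proves the claim.

Apply Lemma 4.1 at $\sigma$ to the coordinates and to the numerators of the $p_i\circ\eta$. None of these vanishes at $\sigma$. We obtain $\sigma=\rho(s)$ and
$$p_i\circ\eta\circ\rho=s^{\alpha_i}u_i\qquad(1\le i\le d+1),$$
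with $\alpha_i\in\mathbb R^e$ and $u_i$ as in (4.1).

If $\sum\lambda_i\alpha_i=0$ with real $\lambda_i$, then $\sum\lambda_i\log|t_i|$ is finite. But $\log|t_1|$ is infinite, and so is each ratio $\log|t_{i+1}|/\log|t_i|$. Hence all $\lambda_i$ vanish, and the $\alpha_i$ are linearly independent.

By (4.1), the map $p\circ\eta\circ\rho$ has rank $d+1$ at $s$. By the chain rule this contradicts the claim. ∎

**Proof of Theorem B(1).** It suffices to write a $\Lambda$-set $X$ as a Boolean combination of compact parametrized sets. We use Hausdorff's difference chain.

By compactness of $\overline X$, the set $X$ is a finite union of translated and reflected basic sets. So it is a Boolean combination of closed sets $Z_1,\dots,Z_N$, which need not be parametrized.

Choose a compact box $Q\supseteq X$. Put $X_i=X$ for even $i$ and $X_i=Q\setminus X$ for odd $i$. Both are $\Lambda$-sets. Define
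$$F_0=\overline X,\qquad F_{i+1}=\overline{F_i\cap X_{i+1}} .$$
These sets decrease, and they are compact and parametrized by Lemma 4.2. Also $F_i\setminus F_{i+1}\subseteq X_i$.

We show by induction that every point of $F_i$ lies in at least $i$ of the $Z_j$. A point $x\in F_i\cap X_{i+1}$ is a limit of points $x'\in F_i\cap X_i$. When $x'$ is close to $x$, every $Z_j$ containing $x'$ contains $x$. Exactly one of $x,x'$ lies in $X$, so $x$ lies in some further $Z_j$. Thus $x$ lies in at least $i+1$ of them. This is a closed condition, so it holds on $F_{i+1}$.

Hence $F_{N+1}=\varnothing$ and $X=\bigcup_{i\text{ even}}(F_i\setminus F_{i+1})$. Now apply Lemma 4.3. ∎

**Proof of Theorem B(2).** The graphs are bounded and definable, so the condition is necessary. Assume that they are sub-$\Lambda$-sets. By part (1), $\mathbb R_{\mathcal A}$ is o-minimal and polynomially bounded.

Directly from their definition, sub-$\Lambda$-sets include the bounded semialgebraic sets and are closed under finite unions, finite intersections, products, permutations and projections. They are existentially definable in $\mathbb R_{\mathcal A}$, because each $\Lambda$-set is a finite union of translated and reflected basic sets. By our assumption, each set $\eta([0,r]^e)$ in Lemma 4.2(c) is a sub-$\Lambda$-set. So sub-$\Lambda$-sets are also closed under topological closure.

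Let $\tau$ act on each coordinate by $x\mapsto x/\sqrt{1+x^2}$, and let $\mathcal E$ consist of the sets $X$ for which $\tau(X)$ is a sub-$\Lambda$-set. Since $\tau$ is semialgebraic, the bounded members of $\mathcal E$ are exactly the sub-$\Lambda$-sets. The family $\mathcal E$ inherits all the closure properties above; for the last one, use $\tau(\overline X)=\overline{\tau(X)}\cap(-1,1)^n$.

Let $\mathcal F$ consist of the functions of $\mathcal A$ restricted to the interiors of their domains. By continuity, $\mathbb R_{\mathcal F}$ and $\mathbb R_{\mathcal A}$ have the same definable sets. By Proposition 3.6, all of these sets lie in $\mathcal E$. So the bounded ones are sub-$\Lambda$-sets, and all of them are existentially definable. Real constants are in the language, so $\mathbb R_{\mathcal A}$ is model complete. ∎

## 5. Generic functions: proof of Theorem C

We use Kergin interpolation in the form given by Micchelli and Milman [MM]. For $u\in C^s(I)$ and $x=(x_1,\dots,x_s)\in I^s$, put
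$$K_xu(y)=\sum_{j=0}^{s-1}\int_{\Delta_j}D^ju(\theta_0x_1+\dots+\theta_jx_{j+1})\,[y-x_1,\dots,y-x_j]\,d\theta_1\cdots d\theta_j,$$
where $\Delta_j=\{\theta_i\ge0,\ \theta_0+\dots+\theta_j=1\}$. This polynomial has degree less than $s$ and agrees with $u$ at each $x_i$. By the formula, its coefficients are bounded by $C_{m,s}\|u\|_{C^s}$, uniformly in $x$, even when points collide. Divided differences play a similar role in [Gr].

Let $\Phi$ be the gauge of all continuous $\mathcal R$-definable functions $(0,\infty)\to(0,\infty)$. By the monotonicity theorem, $\mathcal R$ is $\Phi$-bounded.

A **test** is a map
$$P:\mathbb R^e\times I^s\times\mathbb R^s\to\mathbb R^q,\qquad q>e+ms,$$
definable in $\mathcal R$ *without parameters*. There are countably many tests. Put
$$E_P(v)=\{P(z,x,f_v(x_1),\dots,f_v(x_s)):z\in\mathbb R^e,\ x\in I^s\}.$$

**Lemma 5.1.** *For each test $P$, the set of $v\in V$ for which $E_P(v)$ is thin contains a dense open set.*

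*Proof.* Let $O\subseteq V$ be nonempty and open. For large $D\ge s$, it meets the finite-dimensional subspace
$$W=\{(g,c):g\text{ is a polynomial of degree}\le D,\ c_n=0\text{ for }n>D\}.$$
The set $\{(b,t):b\in W,\ t\in E_P(b)\}$ is $\mathcal R$-definable. Its dimension is at most $\dim W+e+ms<\dim W+q$. By Lemma 2.1, there is a ball $B\subseteq O\cap W$ in $W$, with centre $b_0$, such that $T=\bigcup_{b\in B}E_P(b)$ is thin.

Let $v=b_0+(g,c)$ with $(g,c)\in V$, and put $u=g+\sum_{n>D}c_nh_n$. Then $\|u\|_{C^s}\le\|g\|_{C^s}+\|c\|_1$. For $x\in I^s$ define
$$b(x)=b_0+\big(K_xu,\ (c_n)_{n\le D}\big)\in W .$$
The functions $f_{b(x)}$ and $f_v$ agree at $x_1,\dots,x_s$. If $\|g\|_{C^s}+\|c\|_1$ is small enough, then $b(x)\in B$ for every $x$. So $E_P(v)\subseteq T$ for all $v$ in a neighbourhood of $b_0$ in $V$. ∎

**Proof of Theorem C.** Fix $v$ such that $E_P(v)$ is thin for every test $P$. By Lemma 5.1, such $v$ form a residual set.

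Let $\mathcal F$ consist of $f_v|_{(0,1)^m}$ and all continuous $\mathcal R$-definable functions $\mathbb R^n\to\mathbb R$. Every cell is a difference of closed definable sets, which are zero sets of distance functions. So $\mathbb R_{\mathcal F}$ and $(\mathcal R,f_v)$ have the same definable sets.

Let $G$ be a block of dimension $d$, and let $p$ be a polynomial map to $\mathbb R^{d+1}$. Suppose that $E=p(G)$ is not thin. Then no Cartesian power of $E$ is thin. Indeed, a $(\varphi,\varepsilon)$-chain with last coordinate $t$ can be continued by a $(\varphi,\min(\varepsilon,\varphi(|t|)))$-chain from $E$.

The map $p$ and the $\mathcal R$-definable factors of $G$ involve finitely many real parameters, say $l$. The same $l$ parameters serve for all factors of $E^{l+1}$. Treating them as variables, we get $E^{l+1}\subseteq E_P(v)$ for a map $P$ definable without parameters, with
$$e+ms=l+(l+1)d<(l+1)(d+1)=q .$$
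So $P$ is a test and $E^{l+1}$ is thin, a contradiction.

By Theorem A, $(\mathcal R,f_v)$ is o-minimal and $\Phi$-bounded. For the growth of a definable function $F$, apply $\Phi$-boundedness to $t\mapsto1/(1+|F(1/t)|)$. ∎

## 6. A new structure: proof of Theorem D

The function $|y-x^n|^{2n+1}$ is semialgebraic and $C^{2n}$ on $[0,1]^2$. For $n\ge1$, let $h_n$ be a positive multiple of it with $\|h_n\|_{C^{2n}}\le1$. Apply Theorem C over the real field. Each condition $c_n\neq0$ is open and dense. So by Baire's theorem there is
$$f=g+\sum_{n\ge1}c_nh_n,\qquad\text{all }c_n\ne0,$$
that generates a polynomially bounded o-minimal structure.

Fix $n$ and $0<x<1$. Near $(x,x^n)$, the terms with smaller index are smooth. The sum of the terms with larger index is $C^{2n+2}$. The $n$-th term is not $C^{2n+1}$. Therefore
$$f\text{ is not }C^{2n+1}\text{ on any neighbourhood of }(x,x^n).\tag{6.1}$$

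Suppose that $\Gamma(f)$ is a sub-$\Lambda$-set for some $\mathcal A$ satisfying the local axioms. Choose positive infinitesimals $x_0,y_0$ with $y_0<x_0^N$ for all $N\in\mathbb N$. By Lemma 4.2(a), a chart $\eta$ of $\Gamma(f)$ reaches $(x_0,y_0,f(x_0,y_0))$. After refining it,
$$\eta_1=s^\alpha u_1,\qquad\eta_2=s^\beta u_2,\qquad u_1(0),\,u_2(0)>0,$$
with $\alpha,\beta\in[0,\infty)^e$.

Since $x_0$ is infinitesimal, $\alpha\ne0$. There is an index $j$ with $\alpha_j=0<\beta_j$. Otherwise $\beta\le N\alpha$ for some $N$, which would give $y_0>x_0^{N+1}$. In particular, $\alpha$ and $\beta$ are linearly independent. Put
$$a=\sum_i\alpha_i>0,\qquad b=\sum_{i\ne j}\beta_i,$$
and fix an integer $n>b/a$.

Choose $r>0$ so small that:

- $u_1$ and $u_2$ are continuous and positive on $[0,r]^e$;
- $\eta$ is $C^{2n+1}$ on $(0,r)^e$ and maps this cube into $\Gamma(f)$;
- $(\eta_1,\eta_2)$ is a submersion on $(0,r)^e$, which is possible by (4.1).

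We have $f\circ(\eta_1,\eta_2)=\eta_3$, and a $C^{2n+1}$ submersion has $C^{2n+1}$ local sections. So $f$ is $C^{2n+1}$ on the open set $\Omega=(\eta_1,\eta_2)((0,r)^e)$.

It remains to show that $(x,x^n)\in\Omega$ for small real $x>0$. Substitute $s_j=\tau$ and $s_i=\sigma$ for $i\neq j$, so that $u_1,u_2$ become functions of $(\sigma,\tau)$. For small $x$, the continuous map
$$(\sigma,\tau)\longmapsto\Big((x/u_1)^{1/a},\ \big(x^{\,n-b/a}\,u_1^{\,b/a}/u_2\big)^{1/\beta_j}\Big)$$
sends $[0,r]^2$ into $(0,r)^2$. By Brouwer's theorem it has a fixed point. At that point
$$\eta_1=\sigma^au_1=x,\qquad\eta_2=\sigma^b\tau^{\beta_j}u_2=x^n .$$
So $(x,x^n)\in\Omega$, contradicting (6.1).

Thus $\Gamma(f)$ is not a sub-$\Lambda$-set for any $\mathcal A$. The classes of [RS] and [G] satisfy the condition of Theorem B(2) (see [G, Remark 2.4]), so all their bounded definable sets are sub-$\Lambda$-sets. Hence none of them defines $f$. ∎
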